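\documentclass[a4paper]{jpconf}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bfr}{{\bf r}}

\begin{document}

\title{Phonon stability of insulating states in deep optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of insulating states of Bose atoms in optical lattices is studied
for the full continuum Hamiltonian, without single-band, harmonic, or decoupling
approximations. For a wide class of local and long-range interactions, a
sufficiently deep lattice is proved to be a Mott insulator in one, two, and three
dimensions. The ground state is unique and has a gap that is uniform in the system
size. At zero and at low temperature, the one-body density matrix decays
exponentially and the Lindemann ratio stays close to its single-well value.
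The phonon instability predicted earlier is therefore absent in this regime.
For strongly repulsive cores, the intersite interaction can have any fixed
strength, and the gap is asymptotically equal to the well frequency.
\end{abstract}

\section{Introduction}

Bose atoms in a deep optical lattice are expected to form a Mott insulator at
integer filling (see the reviews \cite{Bloch,Yukalov09}). This expectation rests
on the Bose--Hubbard model \cite{Fisher,Jaksch}, which keeps one orbital per site
and so leaves out the oscillations of atoms inside the wells.

Yukalov and Ziegler \cite{YZ15,YZ16} asked whether the insulator survives when
these oscillations are coupled into collective phonons. In a self-consistent
harmonic approximation, they found that the mean-square deviation of an atom
diverges with the system size in one dimension, and also in two dimensions at any
positive temperature. In the remaining cases, stability required a large enough
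Debye temperature, which is set by the intersite forces. They suggested that the
observed insulators are only metastable. The approach was later extended to
strong intersite interactions \cite{Yukalov20}.

In those calculations the lattice potential enters as a constant, independent of
the atomic displacements, so that the phonons are acoustic. A commensurate
periodic potential, however, supplies a restoring force, and at the harmonic level
it is well known to open a phonon gap \cite{Braun,Sous}. This remark does not
settle the question. A harmonic theory attaches each atom to a site from the
outset, and thus assumes the localization that is in doubt. One has to control
oscillations, tunnelling, and exchange together, uniformly in the volume.

Rigorous results on Mott states are available for lattice models. They include
hard-core bosons in a staggered field \cite{Aizenman}, models of Bose--Hubbard
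type \cite{Fernandez,Yarotsky}, and the half-filled Hubbard model \cite{Grover}.
A gap uniform in the mesh size has recently been obtained for a weakly interacting
fermionic band insulator \cite{DelVecchio}. For bosons in continuous space, there
are the free-fermion mapping and bosonization in one dimension \cite{Buchler}, and
Monte Carlo calculations \cite{Pilati}. Apart from the solvable case of
impenetrable point bosons on a line, we know of no proof of a bosonic Mott state
in the continuum.

The present paper gives such a proof. The result is collected in the theorem at
the end of Section 5. We separate the wells by Dirichlet conditions on Brownian
paths, an idea going back to Glimm, Jaffe, and Spencer \cite{GJS}, and then use a
space-time polymer expansion of the kind developed in
Refs. \cite{Kennedy,Yarotsky}. The main new ingredient is estimate (\ref{14}) on
barrier penetration, which holds with any number of atoms present and with
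arbitrarily strong local repulsion.

\section{Continuum model of the lattice}

We use units in which $\hbar=k_B=2m=1$ and the lattice spacing is $a=1$. Spinless
bosons move on the torus $(\mathbb R/L\mathbb Z)^d$, with $d=1,2,3$ and integer
$L\ge3$. The sites form the set $\Lambda=(\mathbb Z/L\mathbb Z)^d$ of $N_L=L^d$
points. The distance $|i-j|$ between sites is taken in the maximum norm, and sites
at distance one are called adjacent. On the $N$-atom sector of Fock space, the
Hamiltonian is
\be
\label{1}
\hat H=\sum_{p=1}^N H_L(\bfr_p)+\sum_{p<q}\Phi(\bfr_p-\bfr_q)\;,\qquad
H_L=-\nabla^2+V_L\;.
\ee
This is the starting Hamiltonian of Ref. \cite{YZ16}. The lattice potential is
\be
\label{2}
V_L(\bfr)=V_0\sum_{\alpha=1}^d y_\alpha\;,\qquad
y_\alpha\equiv\sin^2(\pi r_\alpha)\;,\qquad V_0=\frac{\omega^2}{4\pi^2}\;,
\ee
where $\omega$ is the frequency of small oscillations in a well. If $u$ is the
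Euclidean distance from $\bfr$ to the nearest site, then
\be
\label{3}
\frac{\omega^2u^2}{\pi^2}\le V_L(\bfr)\le\frac{\omega^2u^2}{4}\;.
\ee

The interaction is the sum of two even measurable functions, periodized on the torus,
\be
\label{4}
\Phi=\Phi_{loc}+\Phi_{non}\;.
\ee
The local part takes values in $[0,\infty]$ and vanishes for $|\bfr|\ge r_c$,
where $0<r_c<1/2$. The nonlocal part can have either sign and satisfies
\be
\label{5}
W\equiv\sum_{j\in\mathbb Z^d}e^{\ell(|j|)}
\sup_{|\bfr-j|_\infty\le1}|\Phi_{non}(\bfr)|<\infty\;.
\ee
Here $\ell$ is a fixed nondecreasing subadditive function with $\ell(0)=0$. The
choice $\ell=0$ is allowed. One can take $\ell(x)=x$ for a finite range, and
$\ell(x)=s\ln(1+x)$ with $0\le s<p-d$ for a tail $|\bfr|^{-p}$. Operators are
defined by their quadratic forms. For singular $\Phi_{loc}$, the Feynman--Kac
formula follows by truncation and monotone convergence \cite{Simon78}, the
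semigroup being zero on forbidden configurations.

We consider two kinds of local repulsion.
\begin{itemize}
\item {\it Soft core.} The function $\Phi_{loc}$ is bounded, and is continuous at
the origin with $U\equiv\Phi_{loc}(0)>0$. The filling factor $\nu$ is any positive
integer.
\item {\it Hard core.} One has $|\bfr|^{\max(d,2)}\Phi_{loc}(\bfr)\to\infty$ as
$\bfr\to0$, and $\Phi_{loc}(0)=\infty$. The filling factor is $\nu=1$.
\end{itemize}
The second kind includes hard spheres of diameter below $1/2$, Lennard-Jones
potentials, and the dipolar repulsion $|\bfr|^{-3}$ in one and two dimensions.

Let $D_j=j+[-1/2,1/2)^d$ be the cell of site $j$, and $n_j$ the number of atoms in
it. There are $\kappa,b>0$ such that any $n$ points in a cell satisfy
\be
\label{6}
\sum_{p<q}\Phi_{loc}(\bfr_p-\bfr_q)\ge2\kappa n^2-bn\;.
\ee
Indeed, suppose $\Phi_{loc}\ge2b$ for $|\bfr|\le\sqrt d/s$, with integer $s$.
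Dividing the cell into $s^d$ equal cubes and using the Cauchy--Schwarz inequality
gives (\ref{6}) with $2\kappa=b/s^d$. For a soft core, we fix one such pair
$\kappa,b$. For a hard core, $\kappa$ can be made arbitrarily large. We shall
always have $W\le\kappa$, so that the total interaction energy is at least
$\sum_j(\kappa n_j^2-bn_j)$.

Each closed cell consists of the well $B_j=j+(-1/2+r_c,\,1/2-r_c)^d$ and the
barrier $F_j=\overline{D_j}\setminus B_j$. Let $H_B$ be the operator $H_L$ on a
well with Dirichlet conditions, and $E_0<E_1$ its two lowest levels. For a smooth
positive function $\psi$, one has $-\nabla^2\ge-(\nabla^2\psi)/\psi$. The choice
$\psi=\exp(-V_L/\omega)$ yields
\be
\label{7}
H_L\ge\sum_\alpha\left(\frac\omega2-\omega y_\alpha+
\frac{\omega^2y_\alpha^2}{4\pi^2}\right)
\ge\frac{d\omega}{2}-2d\pi^2+\frac{\omega^2}{8\pi^2}\sum_\alpha y_\alpha^2\;.
\ee
From now on, $C$ denotes constants depending only on $d$, $\nu$, and $\ell$. For
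large $\omega$,
\be
\label{8}
E_0\le\frac{d\omega}{2}+1\;,\qquad
{\rm tr}\,e^{-(H_B-E_0)/\omega}\le C\;,\qquad E_1-E_0=\omega+o(\omega)\;.
\ee
The first relation follows from (\ref{3}) with a truncated Gaussian as trial
function. The second follows by comparison with the oscillator on the left of
(\ref{3}). The third is the standard convergence of low levels, divided by
$\omega$, to their harmonic values at a nondegenerate minimum \cite{Simon83}.

We write the chemical potential as $\mu=E_0+\bar\mu$ and introduce an energy scale
$\Delta$. For a soft core, we fix $0<\Delta\le U/2$ and assume
\be
\label{9}
(\nu-1)U+\Delta\le\bar\mu\le\nu U-\Delta\;,\qquad W\le c_0\min(\kappa,\Delta)\;,
\ee
where $c_0$ is a small constant. For a hard core, we take
\be
\label{10}
\Delta=\omega\;,\qquad\omega\le\bar\mu\le2\omega\;,
\ee
with no restriction on $W$. Angle brackets denote the grand canonical average at
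a temperature $T=1/\beta\le c_0\Delta$.

The proof uses a time step $t$ and an auxiliary energy $\theta$. With a large
number $A\ge2$, put $\theta=\min(\kappa,\Delta/2A)$ for a soft core and
$\theta=\kappa$ for a hard core. We work with
\be
\label{11}
A\le t\Delta\le2A\;,\qquad W\le\theta\le\kappa\;,\qquad t\theta\le1\le t\omega\;.
\ee
The parameters are chosen in the following order. Given an accuracy $0<\eta<1$, we
take a small $\epsilon\le1$, then a large $A$, and then a small $c_0\le1/(4A)$.
These three depend only on $d,\nu,\ell,\eta$. For a hard core, we next take
$\kappa$ large. In both cases, $W/\theta$ can thus be made as small as needed after
$A$ is fixed. Finally $\omega$ is taken large. No choice depends on $L$, $T$, or
the value of $\bar\mu$ in its interval.

\section{Decoupling of lattice wells}

We begin with an isolated well. On its Fock space, with number operator $n$, let
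$$
h=\sum_pH_B(\bfr_p)+\sum_{p<q}\Phi_{loc}(\bfr_p-\bfr_q)-\mu n-{\cal E}\;,
$$
where ${\cal E}$ makes the lowest eigenvalue zero. Since the well can be empty,
${\cal E}\le0$. We claim that the ground state $\Omega$ of $h$ is unique and
contains $\nu$ atoms, and that its projector $P$ obeys
\be
\label{12}
\big\|2^n(1-P)\,e^{-t(h-\theta n^2)}\big\|_2\le Ce^{-t\Delta}\;,
\ee
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

For a soft core, fix $n$ and let $\omega\to\infty$. The interaction is bounded,
$E_1-E_0$ diverges, and by (\ref{3}) the lowest orbital concentrates at the site.
Hence the lowest $n$-atom eigenvalue of $h+{\cal E}$ tends to
$f_n=Un(n-1)/2-\bar\mu n$. By the min-max principle and (\ref{8}), the contribution
of all other $n$-atom eigenvalues to the trace of $e^{-2t(h+{\cal E})}$ tends to
zero. Condition (\ref{9}) gives
$$
f_n-f_\nu=(n-\nu)\left[\frac U2(n+\nu-1)-\bar\mu\right]\ge\Delta(n-\nu)^2\;.
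$$
By (\ref{6}) and (\ref{8}), the $n$-atom trace of $e^{-2t(h+{\cal E}-\theta n^2)}$
is at most $C^n\exp[-2t(\kappa n^2-bn-\bar\mu n)]$, uniformly in $\omega$. This
excludes ground states with large $n$ and permits dominated convergence. The
squared norm in (\ref{12}) therefore has a limit not exceeding
$$
\sum_{n\ne\nu}4^n\exp\left[2n^2-2t\Delta(n-\nu)^2\right]\le Ce^{-2t\Delta}\;,
$$
where we used $t\Delta\ge2$. The convergence is uniform on the compact ranges of
$t$ and $\bar\mu$.

For a hard core, two atoms at separation $\bfr$ in the well have potential energy
at least $\omega^2|\bfr|^2/(2\pi^2)+\Phi_{loc}(\bfr)$. The infimum of this
expression, divided by $\omega$, tends to infinity, because
$|\bfr|^2\Phi_{loc}\to\infty$ at the origin. Averaging over pairs gives
$\sum V_L+\sum\Phi_{loc}\ge K\omega n$ for all $n\ge2$, with any fixed $K$ if
$\omega$ is large. We apply this to half of $\sum H_B\ge\sum V_L$ and half of the
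interaction, and apply (\ref{6}) to the other half of the interaction. Then
$$
h+{\cal E}-\theta n^2\ge\frac12\sum_pH_B(\bfr_p)+K'\omega n\qquad(n\ge2)\;,
$$
with arbitrarily large $K'$. Thus ${\cal E}=-\bar\mu$, and $\Omega$ is one atom in
the lowest orbital. The sectors $n=0$, $n=1$, and $n\ge2$ contribute to the squared
norm in (\ref{12}) at most
$$
e^{-2t\bar\mu}\;,\qquad Ce^{-(2t-1/\omega)(E_1-E_0)}\;,\qquad
\sum_{n\ge2}C^ne^{-2tK'\omega n}\;.
$$
Each is bounded by $Ce^{-2t\omega}$, which completes the proof of (\ref{12}).

Next we treat atoms entering the barriers. For $I\subset\Lambda$, let
$D_I=\bigcup_{j\in I}D_j$. Consider the Feynman--Kac integral over the time $t$ for
$$
\sum_pH_L(\bfr_p)+\sum_{p<q}\Phi_{loc}(\bfr_p-\bfr_q)-\mu N-
\theta\sum_{j\in I}n_j^2-{\cal E}|I|\;.
$$
Keep only those path configurations that touch no closed cell outside $I$ and touch
every barrier $F_j$ with $j\in I$. This defines an operator $R_I$, with a
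nonnegative kernel, on the Fock space over $D_I$.

Let $v$ be the number of barriers touched by one path. Let $G_t$ be the one-atom
Feynman--Kac operator with the weight $\lambda^v\exp(-\int_0^tV_L)$, where
$\lambda=e^{c_1\omega}$. In the Appendix we show that, for a suitable
$c_1=c_1(d,r_c)>0$ and $C_1=2d\pi^2+2$,
\be
\label{13}
\|G_t\|\le e^{-t(E_0-C_1)}\;,\qquad
\|1_{D_I}G_t\|_2^2\le C|I|\,e^{-2t(E_0-C_1)}\;.
\ee
If all barriers in $I$ are touched, then $\sum_pv_p\ge|I|$. The indicator of this
event is therefore at most $\lambda^{-|I|}\prod_p\lambda^{v_p}$, which factorizes
over the atoms. Put
$$
S=\tfrac12\,e^{t(E_0-C_1)}\,1_{D_I}G_t1_{D_I}\;,\qquad b'=b+\bar\mu+C_1+2/t\;.
$$
Using (\ref{6}) at each instant, together with ${\cal E}\le0$, we bound the kernel
of $2^NR_I$ by that of $\bigoplus_NS^{\otimes N}$ multiplied by
$$
\left[\lambda^{-1}\sup_ne^{-t(\kappa n^2-b'n)}\right]^{|I|}\le
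\exp\left[-|I|\left(c_1\omega-\frac{tb'^2}{4\kappa}\right)\right]\;.
$$
For a soft core, $tb'^2/(4\kappa)$ is bounded independently of $\omega$. For a hard
core, $b'\le4\omega$, so this quantity is at most $8A\omega/\kappa$. In both cases
our choice of parameters makes it smaller than $c_1\omega/4$. Since $\|S\|\le1/2$,
the squared Hilbert--Schmidt norm of $\bigoplus_NS^{\otimes N}$ on the bosonic Fock
space is
$$
\det(1-S^*S)^{-1}\le\exp\left(2\|S\|_2^2\right)\le C^{|I|}\;.
$$
Hilbert--Schmidt norms respect pointwise domination of kernels. Consequently,
\be
\label{14}
\|2^NR_I\|_2\le\zeta^{|I|}\;,\qquad\zeta\equiv e^{-c_1\omega/2}\;.
\ee

We can now decompose the full operator
${\cal T}=\exp[-t(\hat H-\mu N-{\cal E}N_L)]$. For a path configuration, let
$\varphi_{ij}$ be the time integral of the nonlocal interaction between the atoms
in $D_i$ and those in $D_j$, with $i=j$ allowed. Let $w_{ij}$ be the supremum of
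$|\Phi_{non}|$ between these cells, and $Y_j=\int_0^tn_j^2$. Then
\be
\label{15}
|\varphi_{ij}|\le w_{ij}\sqrt{Y_iY_j}\;,\qquad
|\varphi_{jj}|\le\frac12w_{jj}Y_j\;,\qquad\sum_jw_{ij}e^{\ell(|i-j|)}\le W\;.
\ee
In particular, the sum of $|\varphi_{ij}|$ over the unordered pairs in any set
$\gamma$ is at most $(\theta/2)\sum_{j\in\gamma}Y_j$.

In the path integral for ${\cal T}$, we write
$e^{-\varphi_{ij}}=1+(e^{-\varphi_{ij}}-1)$ and expand the product over pairs. A
pair for which the second term is selected is called a bond. We also sort the paths
by the set $I$ of touched barriers. Each term defines a graph whose vertices are
the sites of $I$ and the ends of the bonds, and whose edges are the bonds and the
adjacent pairs in $I$.

If $F_j$ is untouched, no atom enters or leaves $D_j$, and the atoms in $B_j$ stay
farther than $r_c$ from all others. Likewise, different connected components of
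$I$ exchange no atoms and have no local interaction with each other. Each term is
therefore a tensor product over the components $\gamma$ of its graph and over the
remaining cells. A remaining cell contributes $e^{-th_j}=P_j+(1-P_j)e^{-th_j}$,
extended by zero to states with an atom in the barrier.

Let $K_\gamma$ be the sum of the factors whose graph is connected with vertex set
$\gamma$. For $\gamma=\{j\}$, we include in it also $(1-P_j)e^{-th_j}$. This gives
the exact representation
\be
\label{16}
{\cal T}=\sum_{\{\gamma\}}\ \bigotimes_\gamma K_\gamma\ \otimes
\bigotimes_{j\notin\cup\gamma}P_j\;,
\ee
where the sum runs over families of disjoint nonempty subsets of $\Lambda$. Note
that $K_\gamma$ conserves the number of atoms in each component of $\gamma$ with
respect to adjacency.

To estimate $K_\gamma$ for $|\gamma|\ge2$, fix $I\subset\gamma$. Every admissible
graph contains a spanning tree. We sum over such trees, and then freely over the
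other bonds, using
$$
|e^{-\varphi}-1|\le|\varphi|e^{|\varphi|}\;,\qquad
1+|e^{-\varphi}-1|\le e^{|\varphi|}\;,\qquad
(\theta Y)^{k/2}\le k!\,e^{\theta Y/2}\;.
$$
By (\ref{15}), a tree with vertex degrees $k_j$ contributes at most
$\prod_jk_j!\,e^{\theta Y_j}$ times the product of $w_{ij}/\theta$ over its bonds.
With the factors $e^{\theta Y_j}$, the path integral becomes
$$
R_I\otimes\bigotimes_{j\in\gamma\setminus I}e^{-t(h_j-\theta n_j^2)}\;.
$$
By (\ref{12}) and (\ref{14}), this operator multiplied by $2^N$ has Hilbert--Schmidt
norm at most $C^{|\gamma|}\zeta^{|I|}$. At most $|I|$ edges of the tree lie inside
$I$, and there are $2^{|\gamma|}$ choices of $I$. Hence
\be
\label{17}
\|2^NK_\gamma\|_2\le C^{|\gamma|}\sum_{\rm trees}\ \prod_{j\in\gamma}k_j!
\prod_{\{i,j\}\in{\rm tree}}
\left(\frac{w_{ij}}{\theta}+\zeta\,1_{|i-j|=1}\right)\;.
\ee
For a single site, the same estimates give
$\|2^NK_\gamma\|_2\le C(e^{-t\Delta}+W/\theta+\zeta)$.

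Now sum over the sets $\gamma$ of size $s\ge2$ containing a given site, and root the
trees there. A vertex with $l$ children has $k_j!\le2^l\,l!$, and $l!$ counts the
orderings of these children. There are at most $4^{s-1}$ ordered rooted trees with
$s$ vertices. Also, $\ell({\rm diam}\,\gamma)$ is at most the sum of $\ell(|i-j|)$
over the edges. Summing over vertex positions from the leaves inward, we find that
the sum of $\|2^NK_\gamma\|_2\,e^{\ell({\rm diam}\,\gamma)}$ is at most
$C^s[8(W/\theta+C\zeta)]^{s-1}$. Therefore, with $\sigma\equiv(1-\eta)t\Delta$,
\be
\label{18}
\sum_{\gamma\ni j}\|2^NK_\gamma\|_2\,e^{\sigma+5|\gamma|+\ell({\rm diam}\,\gamma)}
\le C\left[e^{-\eta A}+e^{2A}\left(\frac W\theta+\zeta\right)\right]
\le\frac{\epsilon}{16}\;.
\ee
The last inequality is ensured by the order in which the parameters are chosen.

\section{Excitation gap and correlations}

Any $\beta\ge2A/\Delta$ can be written as $Mt$, with integer $M\ge2$ and $t$ as in
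(\ref{11}). Insert (\ref{16}) into $Z={\rm Tr}\,{\cal T}^M$. A factor $K_\gamma$ in
the layer $k\in\mathbb Z/M\mathbb Z$ will be called a block, with support
$\gamma\times\{k,k+1\}$. A polymer $\chi$ is a family of blocks, disjoint within
each layer and connected through overlapping supports. Its weight $w(\chi)$ is the
trace of the term containing these blocks only.

Since $P_j$ has rank one, every index of a block is contracted either with a block
of the same polymer or with $\Omega$. Thus $Z$ is the sum of $\prod w(\chi)$ over
families of polymers with disjoint supports. The inequality
$|{\rm Tr}\,X_1\cdots X_M|\le\prod_k\|X_k\|_2$, valid for $M\ge2$, shows that
$|w(\chi)|\le\prod\|K_\gamma\|_2$.

Let $|\chi|$ be the size of the support of $\chi$, and $q(\chi)$ the sum of
$\sigma+|\gamma|+\ell({\rm diam}\,\gamma)$ over its blocks. For every space-time
point $z$,
\be
\label{19}
\sum_{\chi\ni z}e^{|\chi|+q(\chi)}\prod_{{\rm blocks\ of}\ \chi}\|K_\gamma\|_2
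\le\epsilon\;.
\ee
This follows by induction on the maximal number of blocks. Remove a block
containing $z$, which lies in one of two layers. The rest splits into polymers
attached at distinct points of its support, and their total contribution is at most
$(1+\epsilon)^{2|\gamma|}\le e^{2|\gamma|}$. The left side of (\ref{19}) is thus at
most twice the left side of (\ref{18}).

We use the Koteck\'y--Preiss theorem \cite{KP} in the following form. Suppose that,
for nonnegative functions $a$ and $q$ and for every $\chi$, the sum of
$|w(\chi')|e^{a(\chi')+q(\chi')}$ over the polymers $\chi'$ meeting $\chi$ is at
most $a(\chi)$. Then $Z\ne0$ and $\ln Z=\sum_X\phi(X)$, where $X$ runs over clusters,
that is, connected sets of polymers. Each $\phi(X)$ is an analytic function of the
weights in $X$ alone. Moreover, with $q(X)=\sum_{\chi'\in X}q(\chi')$, the sum of
$|\phi(X)|e^{q(X)}$ over the clusters meeting $\chi$ is at most $a(\chi)$.

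By (\ref{19}), the hypothesis holds with $a(\chi)=\epsilon|\chi|$. Adding one-point
polymers of weight zero, we obtain
\be
\label{20}
\sum_{X\ni z}|\phi(X)|\,e^{q(X)}\le\epsilon\;.
\ee

To extract the spectrum, fix $t$ and $L$ and let $M\to\infty$. A cluster with at most
$M-2$ blocks misses a time slice, so it is a translate of a cluster on
$\Lambda\times\mathbb Z$ with the same weight. Let $f$ be the sum of $\phi(X)$ over
the clusters on $\Lambda\times\mathbb Z$ whose earliest slice is zero. By (\ref{20}),
all larger clusters contribute $O(MN_Le^{-\sigma(M-1)})$, both to $\ln Z$ and to
$Mf$. Hence
\be
\label{21}
{\rm Tr}\,\big(e^{-f}{\cal T}\big)^M=1+O\big(Me^{-\sigma M}\big)\;.
\ee
Since ${\cal T}\ge0$, its largest eigenvalue is $e^f$ and is simple, and all others
are at most $e^{f-\sigma}$. So $\hat H-\mu N$ has a unique ground state, with a gap
of at least $\sigma/t=(1-\eta)\Delta$ in the whole Fock space.

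Forbidding blocks in one layer changes $\ln Z$ by at most $\epsilon N_L$, uniformly
in $M$. It also turns $Z$ into the expectation of ${\cal T}^{M-1}$ in the product
state $\bigotimes_j\Omega_j$. This state therefore overlaps the ground state, which
must then contain exactly $\nu N_L$ atoms.

Turning to correlations, let $O$ and $O'$ act in different cells $i$ and $j$. Put
$\|O\|_*=\|O\,2^{-n_i}\|$, and similarly for $O'$. Multiply one factor ${\cal T}$ in
$Z$ from the left by $(1+xO)(1+x'O')$, with complex $x$ and $x'$. The form (\ref{16})
is preserved. If $|x|\,\|O\|_*$ and $|x'|\,\|O'\|_*$ are at most one, the old blocks
acquire norms at most $4\|2^NK_\gamma\|_2$. In addition, the one-site terms $xOP_i$
and $x'O'P_j$ appear, with $\|OP_i\|_2\le2^\nu\|O\|_*$.

The margin left in (\ref{18}) shows that (\ref{19}) and (\ref{20}) still hold when
$|x|\,\|O\|_*$ and $|x'|\,\|O'\|_*$ do not exceed
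$c_2\equiv2^{-\nu-1}\epsilon\,e^{-2A-5}$. The truncated correlation is
$\partial_x\partial_{x'}\ln Z$ at the origin. Only clusters reaching both cells in
the modified layer contribute, and these have $q(X)\ge\ell(|i-j|)$. Cauchy's estimate
gives, with $C_0=c_2^{-2}$,
\be
\label{22}
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le
C_0\|O\|_*\|O'\|_*\,e^{-\ell(|i-j|)}\;.
\ee

For $O=(n_i-\nu)^2$ and $x'=0$, no new one-site term arises, because $O\Omega=0$.
We may then use the whole disc $|x|\,\|O\|_*\le1$, which yields
\be
\label{23}
\langle(n_i-\nu)^2\rangle\le C\epsilon\;.
\ee

Finally, let $O=\psi^\dagger(g_i)$ and $O'=\psi(g_j)$ create and annihilate an atom
in normalized orbitals supported in $D_i$ and $D_j$. Both have $\|\cdot\|_*\le1$ and
zero average. For a given cluster, take the component of its spatial projection,
with respect to adjacency, that contains $i$. Suppose it does not contain $j$. A
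uniform phase rotation of the field in this component multiplies $x$ by a phase and
leaves $O'$, the projectors, and the original blocks of the cluster unchanged. The
weights in the cluster are then independent of $x$. Contributing clusters thus
contain a chain of adjacent cells from $i$ to $j$, and have $q(X)\ge|i-j|$. Hence
\be
\label{24}
|\langle\psi^\dagger(g_i)\psi(g_j)\rangle|\le C_0\,e^{-|i-j|}\;,
\ee
even for interactions with power-law tails. These bounds, and those below, extend to
$T=0$ by letting $\beta\to\infty$ at fixed $L$.

\section{Lindemann criterion of stability}

The atoms are indistinguishable, so their deviations are measured from the nearest
site. Denoting averages per atom by a bar, we define
\be
\label{25}
r_0^2\equiv\overline{u^2}=\frac{1}{\langle N\rangle}
\Big\langle\sum_pu_p^2\Big\rangle\;.
\ee
A small $r_0$ alone would not exclude a superfluid. It acquires the meaning of a
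Lindemann parameter in combination with the gap and with (\ref{23}) and (\ref{24}).

By (\ref{20}), $|\ln Z(\beta)|\le\epsilon N_LM\le\epsilon N_L\beta\Delta$. Since
$T\le\Delta/(4A)$, the same estimate applies at $\beta/2$. Convexity of $\ln Z$ in
$\beta$ gives
$$
\langle\hat H-\mu N\rangle-{\cal E}N_L\le
\frac2\beta\left[\ln Z(\beta/2)-\ln Z(\beta)\right]\le3\epsilon\Delta N_L\;.
$$
The interaction energy is at least $-bN$, so that
$$
\big(\overline{H_L}-E_0\big)\langle N\rangle\le
(\bar\mu+b)\langle N\rangle+({\cal E}+3\epsilon\Delta)N_L\;.
$$
From (\ref{23}), we have $|\langle N\rangle/N_L-\nu|\le C\epsilon$. For a soft core,
the right side per site is bounded above independently of $\omega$. For a hard core,
${\cal E}=-\bar\mu$, and it is at most $C(\epsilon\omega+b)$. In both cases, for
large $\omega$,
\be
\label{26}
\overline{H_L}\le\frac{d\omega}{2}+C\epsilon\omega\;.
\ee

Inequality (\ref{7}), applied with $\omega\sqrt{1+s}$ in place of $\omega$, gives
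$$
\overline{H_L}+s\overline{V_L}\ge\frac{d\omega}{2}\sqrt{1+s}-2d\pi^2\;.
$$
Taking $s=\pm\sqrt\epsilon$ and using (\ref{26}), we get
$|\overline{V_L}-d\omega/4|\le C\sqrt\epsilon\,\omega$. Also, (\ref{7}) and (\ref{26})
imply $\sum_\alpha\overline{y_\alpha^2}\le C\epsilon/\omega$. Since
$|\pi^2u^2-\sum_\alpha y_\alpha|\le C\sum_\alpha y_\alpha^2$, it follows that
\be
\label{27}
\left|\frac{\omega r_0^2}{d}-1\right|\le C\sqrt\epsilon\;.
\ee
We choose $\epsilon$ so that the right sides of (\ref{23}) and (\ref{27}) are at most
$\eta$.

The same information bounds the gap from above, by a sum-rule argument of the type
used in Ref. \cite{Pitaevskii}. Let $\Psi$ be the ground state, taken real, and
$\omega_{min}$ the lowest excitation energy at the same $N$. By uniqueness, $\Psi^2$
is even under inversion.

Shifting all atoms by $s$ along the first axis changes only the lattice energy. It
raises this energy by
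$$
\tfrac12NV_0\,\overline{\cos2\pi r_1}\,(1-\cos2\pi s)\le\tfrac14N\omega^2s^2\;.
$$
The part of the shifted state orthogonal to $\Psi$ has squared norm
$s^2\|\Psi'\|^2+o(s^2)$, where $\Psi'=\sum_p\partial\Psi/\partial r_{p1}$. Hence
$\omega_{min}\|\Psi'\|^2\le N\omega^2/4$.

Next, let $F=\sum_p\sin(2\pi r_{p1})/(2\pi)$. The state $F\Psi$ is orthogonal to
$\Psi$, so $\omega_{min}\|F\Psi\|^2\le\int|\nabla F|^2\Psi^2\le N$. Integration by
parts gives $2(F\Psi,\Psi')=-N\,\overline{\cos2\pi r_1}$. The Cauchy--Schwarz
inequality and (\ref{27}) now yield
\be
\label{28}
\omega_{min}\le\frac{\omega}{\overline{\cos2\pi r_1}}\le
\frac{\omega}{1-2\pi^2r_0^2}\le\omega+C\;.
\ee

Collecting the results, we have proved the following.

\vskip 2mm
\noindent
{\bf Theorem.} {\it Let $d=1,2,3$ and $0<\eta<1$. There are constants $c_0,C_0>0$,
depending only on $d,\nu,\ell,\eta$, with the following property. Let the interaction
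satisfy (\ref{5}) and have either a soft core, with conditions (\ref{9}), or a hard
core, with conditions (\ref{10}). Then there is $\omega_*$, independent of $L$, $T$,
and $\mu$, such that for all $\omega\ge\omega_*$ and $L\ge3$:
\begin{itemize}
\item[(i)] The operator $\hat H-\mu N$ has a unique ground state. It contains
$\nu N_L$ atoms and is separated from the rest of the spectrum by at least
$(1-\eta)\Delta$.
\item[(ii)] For a hard core, the lowest excitation energy at $N=N_L$ satisfies
$(1-\eta)\omega\le\omega_{min}\le\omega+C$.
\item[(iii)] For $0\le T\le c_0\Delta$, one has $\langle(n_j-\nu)^2\rangle\le\eta$,
and correlations obey (\ref{22}) and (\ref{24}).
\item[(iv)] For $0\le T\le c_0\Delta$, one has $|\omega r_0^2/d-1|\le\eta$.
\end{itemize}}

Since (i) holds on an interval of chemical potentials, the ground state is
incompressible. For a soft core, the two ends of the interval (\ref{9}) show that the
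ground-state energies $E(N)$ satisfy $E(N+1)+E(N-1)-2E(N)\ge(1-\eta)U$ at $N=\nu N_L$.

In ordinary units, with the recoil energy $E_R=d\pi^2/(2ma^2)$ of Ref. \cite{YZ16},
statement (iv) says that, to relative accuracy $\eta$,
\be
\label{29}
\frac{r_0^2}{a^2}\simeq\frac{1}{2\pi^2}\sqrt{\frac{dE_R}{V_0}}
\qquad(d=1,2,3;\ \ 0\le T\le c_0\Delta)\;.
\ee
This replaces the growth as $N_L$ for $d=1$, and as $\ln N_L$ for $d=2$, found at
positive temperature in Refs. \cite{YZ15,YZ16}. That growth comes from an acoustic
branch, which is excluded by (i). No lower bound on the Debye temperature is needed
either, since the theorem includes $\Phi_{non}=0$.

The theorem has definite limits. The threshold $\omega_*$ has not been optimized, and
we make no claim for the depth used in any particular experiment. The local
interaction must be a genuine potential, such as a hard or soft sphere, rather than a
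delta pseudopotential. Dipolar forces in three dimensions violate (\ref{5}) and are
not covered. Neither are fermions, hard cores at $\nu\ge2$, or shallow lattices in
which the interactions create a crystal of their own.

Within these limits, the insulating state of a deep optical lattice is the true
equilibrium state of Hamiltonian (\ref{1}) in each dimension, with all bands and all
collective vibrations included.

\section*{Appendix: Brownian paths in the barriers}

Here we prove (\ref{13}). Put $M'=\lceil t\omega\rceil$ and $\tau=t/M'$, so that
$1/(2\omega)\le\tau\le1/\omega$. Let $\rho=(1/2-r_c)/4$. Cut a Brownian path, generated
by $\nabla^2$, each time it has moved by $\rho$ in the maximum norm since the previous
cut. Let $J$ be the number of cuts during the time $\tau$. The Gaussian maximal
inequality and the strong Markov property give
$$
{\rm Prob}(J\ge k)\le p_0^k\;,\qquad p_0=2d\,e^{-\rho^2\omega/4}\;.
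$$

Each piece of the path meets at most $2^d$ closed cells, so $v\le2^d(J+1)$. Every
barrier point is at distance at least $4\rho$ from all sites. Hence, if $J=0$ and
$v\ge1$, then $u\ge2\rho$ along the whole path. By (\ref{3}), for any starting point,
\be
\label{30}
\mathbb E_{\bfr}\left[\lambda^{2v}e^{-2\int_0^\tau V_L};\;v\ge1\right]\le
\lambda^{2^{d+1}}\left[e^{-4\rho^2\omega/\pi^2}+
\sum_{k\ge1}\left(\lambda^{2^{d+1}}p_0\right)^k\right]\le\lambda^{-2}\;,
\ee
provided $c_1$ is small, depending on $d$ and $\rho$, and $\omega$ is large.

The kernel of $G_\tau-e^{-\tau H_L}$ is nonnegative and, by time reversal, symmetric.
By (\ref{30}) and the Cauchy--Schwarz inequality, its row integrals are at most
$\lambda^{-1}$. Schur's test, with (\ref{7}) and (\ref{8}), gives
$$
\|G_\tau\|\le e^{-\tau(d\omega/2-2d\pi^2)}+\lambda^{-1}\le e^{-\tau(E_0-C_1)}\;.
$$

The free heat kernel at time $\tau$ is at most $C\omega^{d/2}$. The Cauchy--Schwarz
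inequality for the Brownian bridge and (\ref{30}) therefore yield
$$
\|1_{D_j}G_\tau\|_2^2\le C\omega^{d/2}\left[\int_{D_j}
\mathbb E_{\bfr}\,e^{-2\int_0^\tau V_L}\,d\bfr+\lambda^{-2}\right]\;.
$$
Apply Jensen's inequality to the time average in the exponent. Since $V_L$ is periodic
and Brownian motion preserves the uniform measure modulo the lattice, the integral is
at most $\int_{D_j}e^{-2\tau V_L}\,d\bfr\le C\omega^{-d/2}$. Thus
$\|1_{D_I}G_\tau\|_2^2\le C|I|$.

Finally, $v$ is subadditive when paths are joined, so $G_t\le G_\tau^{M'}$ as kernels.
Consequently,
$$
\|G_t\|\le\|G_\tau\|^{M'}\;,\qquad
\|1_{D_I}G_t\|_2\le\|1_{D_I}G_\tau\|_2\,\|G_\tau\|^{M'-1}\;.
$$
Together with $\tau E_0\le C$, this proves (\ref{13}).

\end{document}
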